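\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\O}{\mathcal O}
\newcommand{\Hy}{\mathbf H}
\newcommand{\G}{\mathbf G}
\newcommand{\CC}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Volumes of quasi-arithmetic lattices by averaging]{Volumes of quasi-arithmetic hyperbolic lattices \\ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

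\begin{abstract}
Emery proved that a quasi-arithmetic hyperbolic lattice has the same covolume, up
to a rational factor, as an arithmetic lattice, and that the corresponding
fundamental classes are proportional. His proof rests on the Borel--Yang
computation of the cohomology of algebraic groups over number fields, which uses
automorphic forms. We prove both statements directly, by averaging a bounded
differential form. One argument covers uniform and nonuniform lattices in all
dimensions.
\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{}

For $n \ge 2$ we write $X = \Hy^n$ for hyperbolic space, $\Omega$ for its sphere at
infinity, and $G = \PO(n,1)^\circ$ for its group of orientation-preserving
isometries. Consider an adjoint group $\G$ over a number field $k$, with absolutely
simple identity component. It is \emph{admissible} if $\G(k_v)$ is $\PO(n,1)$ or
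$G$ at one archimedean place $v$, and is compact at the others. The group
$\G(\O_k)$ of integral points is then a lattice in $\PO(n,1)$ \cite{BHC}. The
lattices contained in $\G(k)$ are the \emph{quasi-arithmetic} lattices of Vinberg
\cite{Vin}. They need not be commensurable with $\G(\O_k)$; see \cite{Vin,BT,Tho}.
The purpose of this note is to give a simple proof of the following result
\cite[Theorem~1.3]{Eme}.

\begin{theorem}[Emery]
\label{thm:vol}
If $\G$ is admissible, then every lattice $\Gamma \subset \G(k)$ satisfies
\[
\vol(\Gamma\bs X) \in \Q \cdot \vol(\G(\O_k)\bs X).
\]
\end{theorem}

\subsection{}

We also prove the homological refinement \cite[Theorem~1.8]{Eme}. Put
$\G(k)^+ = \G(k) \cap G$ and $H_n(G,\Omega) = H_{n-1}(G,J\Omega)$, where
$J\Omega = \ker(\Z\Omega \to \Z)$. A torsion-free lattice $\Gamma \subset G$ has a
fundamental class, whose image in $H_n(G,\Omega)$ we denote by $[\Gamma]$ (see
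Section~\ref{sec:class}).

\begin{theorem}[Emery]
\label{thm:class}
Let $\G$ be admissible, and let $\Gamma_1,\Gamma_2 \subset \G(k)^+$ be torsion-free
lattices. Then $r = \vol(\Gamma_1\bs X)/\vol(\Gamma_2\bs X)$ is rational, and
\[
[\Gamma_1] = r\,[\Gamma_2] \neq 0 \quad\text{in } H_n(G,\Omega)\otimes\Q .
\]
In particular, the classes of all torsion-free lattices in $\G(k)^+$ generate a
submodule $L \subset H_n(G,\Omega)$ of rank one.
\end{theorem}

Theorem~\ref{thm:vol} follows by passing to torsion-free subgroups of finite index.

\begin{rmk}
As in the proof given in \cite{Eme}, the rank of $L$ means $\dim_\Q (L\otimes\Q)$;
finite generation is not asserted. In \cite{Eme} the classes are pushed further, to
the homology of the full group $\PO(n,1)$, which cannot increase the rank. We keep
the group $G$ because signed volume is not invariant under reflections.
\end{rmk}

\subsection{}

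For even $n$, Theorem~\ref{thm:vol} follows from the Gauss--Bonnet formula, and for
$n=3$ from the Bloch invariant and Borel's computation of the rank of $K_3$; see
\cite{NY}. The only general proof we know of is that of \cite{Eme}, whose method
was extended to pseudo-arithmetic lattices by Emery and Mila \cite{EM}. It has two
parts. The first shows that $H_n(\G(k))$ has rank one. This is deduced, through
Galois cohomology and spectral sequences, from the computation of the real
cohomology of the rational points of a simply connected group
\cite[XIII.3.9]{BW}, \cite{BY}. That computation is deep: it uses vanishing theorems
for $p$-adic groups and, in the isotropic case, the automorphic work of Blasius,
Franke and Grunewald \cite{BFG}. The second part uses the structure of rational
parabolic subgroups to show that the cusps contribute only torsion.

Our proof needs neither part. Besides the fact that $\G(\O_k)$ is a lattice, its
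arithmetic input consists of weak approximation, the finiteness of class numbers,
and the basic properties of Bruhat--Tits buildings. These are stated in
Section~\ref{sec:facts}. The analysis consists of the theorems of Stokes and
Arzel\`a--Ascoli, and dominated convergence.

\subsection{}

The plan is to show that for \emph{every} homomorphism $c\colon H_n(G,\Omega)\to\R$
the ratio $c([\Gamma])/\vol(\Gamma\bs X)$ is independent of
$\Gamma\subset\G(k)^+$. Rationality then comes from taking $c$ with values in $\Q$.
Up to finite index, two given lattices lie in one $S$-arithmetic group $\Lambda$,
which acts with finite covolume on the product of $X$ and a building $B$. There are
three steps.
\begin{enumerate}
\item Partitions of unity give a closed, bounded, $\Lambda$-invariant $n$-form on
$X\times B$ whose integral over the graph of a $\Gamma$-equivariant map $X\to B$,
taken modulo $\Gamma$, is $c([\Gamma])$ (Sections \ref{sec:integral} and
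\ref{sec:building}).
\item These properties survive averaging over Hecke translates. Hence a form of
least $L^2$-norm is invariant under the commensurator of $\Lambda$, which is dense
(Section~\ref{sec:average}).
\item An invariant closed form is a constant multiple of the volume form of $X$,
plus a term that integrates to zero (Section~\ref{sec:conclusion}).
\end{enumerate}
The cusps cause no difficulty in step (2), because the forms are uniformly bounded
and the volumes are finite.

\subsection{}

Several ideas are borrowed. The use of homology relative to $\Omega$ comes from
\cite{NY,Eme}, and the form attached to a cocycle is Whitney's \cite{Whi}. The
space $X\times B$ is that of Borel and Serre \cite{BS}, and the passage through
$S$-arithmetic groups also underlies \cite{BY}. On a compact arithmetic locally
symmetric space it is well known that Hecke-invariant classes are represented by
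invariant forms; see Venkataramana \cite{Ven}, and Franke \cite{Fra} for an
automorphic study of the noncompact case. Step (2) is a version of this principle.
It is also a soft substitute for the equidistribution of Hecke points
\cite{BuS,EO}, and we prove it by the least-norm argument of Alaoglu and Birkhoff
\cite{AB}. The overall scheme resembles the proportionality principle of Gromov and
Thurston \cite[Ch.~6]{Thu}.

\section{The fundamental class as an integral}
\label{sec:integral}

This section involves no arithmetic. We let $\Gamma\subset G$ be a torsion-free
lattice, $M=\Gamma\bs X$, and $\CC\subset\Omega$ the (possibly empty) set of cusps
of $\Gamma$. A \emph{horoball system} for $\Gamma$ is a $\Gamma$-invariant family
$(U_\xi)_{\xi\in\CC}$ of disjoint closed horoballs, with $U_\xi$ centered at $\xi$.
Recall that $\Gamma\bs\CC$ is finite, that horoball systems exist, and that the
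complement of such a system is relatively compact modulo $\Gamma$. Moreover,
$\Gamma$ has a finite-sided Dirichlet polyhedron, and so is finitely generated. See
\cite[Ch.~12]{Rat}.

\subsection{}
\label{sec:K}

Let $K$ be the simplicial complex with vertex set $G\sqcup\Omega$ whose simplices
are the finite subsets containing at most one point of $\Omega$. It is a cone, hence
contractible. The group $G$ acts on $K$, and the simplices outside the discrete
subcomplex $\Omega$ have finite stabilizers. Thus $C_\bullet(K,\Omega;\Q)$ is a
complex of projective $\Q G$-modules whose only homology is $J\Omega\otimes\Q$, in
degree one. It follows that
\[
H_n(G,\Omega)\otimes\Q = H_n\bigl(C_\bullet(K,\Omega;\Q)_G\bigr).
\]
By a \emph{cocycle} we shall mean a $G$-invariant simplicial $n$-cocycle of $K$ with
real values. Every $\Q$-linear map $H_n(G,\Omega)\otimes\Q\to\R$ is induced by a
cocycle, as one sees by extending it linearly from cycles to chains.

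\subsection{}
\label{sec:class}

The barycentric subdivision of a Dirichlet tessellation is a $\Gamma$-invariant
geodesic triangulation $T$ of $X\cup\CC$, finite modulo $\Gamma$, in which each
simplex has at most one ideal vertex. Fix $o\in X$. For each vertex $x\in X$ of $T$
choose $e(x)\in G$ with $e(x)\cdot o=x$, in a $\Gamma$-equivariant way, and put
$e(\xi)=\xi$ for $\xi\in\CC$. This defines an equivariant simplicial map
$e\colon (T,\CC)\to (K,\Omega)$. The class $[\Gamma]$ is represented by the cycle
$\sum_\sigma e(\sigma)$, where $\sigma$ runs over the positively oriented
$n$-simplices of $T$ modulo $\Gamma$.

Placing each vertex $g\in G$ at the point $g\cdot o$ turns an $n$-simplex of $K$
into a geodesic simplex. Its signed volume defines a cocycle, whose value on
$[\Gamma]$ is $\sum_\sigma\vol(\sigma)=\vol(M)$. Hence
\begin{equation}
\label{eq:nonzero}
[\Gamma]\ne0 \quad\text{in } H_n(G,\Omega)\otimes\Q .
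\end{equation}

\subsection{}

We write the points of a simplicial complex as convex combinations of its vertices.
A map $p=\sum_a p_a\,a$ from a manifold to the complex is \emph{smooth} if the
$p_a$ form a smooth, locally finite partition of unity. At an interior point $x$ of
the manifold, $p_a(x)=0$ implies $dp_a(x)=0$. So $dp_x$ is tangent to the
\emph{carrier} of $p(x)$, that is, to the smallest simplex containing $p(x)$.

\begin{lemma}
\label{lem:smooth}
Let $\Gamma$ act on a simplicial complex $A$, and let $p^0\colon X\to A$ be
continuous and equivariant. There is a smooth equivariant map $p\colon X\to A$ such
that $p(x)$ lies in the carrier of $p^0(x)$ for all $x$.
\end{lemma}

\begin{proof}
Take a locally finite cover of $M$ by embedded balls, so small that $p^0$ maps each
lifted ball $V$ into the open star of some vertex $a(V)$. Since $\Gamma$ permutes
the lifted balls freely, we can choose $a(V)$ equivariantly. Lift a subordinate
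smooth partition of unity to functions $\phi_V$ on $X$, and put
$p=\sum_V\phi_V\,a(V)$.
\end{proof}

\subsection{}

Let $c$ be a cocycle, viewed as an alternating function of $n+1$ vertices that lie
in a common simplex. For a smooth map $p$ from a manifold (possibly with corners) to
$K$, consider the $n$-form
\[
c(p)=\sum_{a_0,\dots,a_n} c(a_0,\dots,a_n)\;
p_{a_0}\,dp_{a_1}\wedge\dots\wedge dp_{a_n}.
\]
It is closed. Indeed, at an interior point $x$, only the vertices of the carrier of
$p(x)$ contribute to the sum $\sum c(a_0,\dots,a_n)\,dp_{a_0}\wedge\dots\wedge
dp_{a_n}$. On this simplex $c$ is a coboundary, hence a sum of functions each of
which omits one argument. As $\sum_a dp_a=0$, the sum vanishes.

If $p$ takes its values in a single $n$-simplex $(a_0,\dots,a_n)$, the definition
reduces to
\begin{equation}
\label{eq:one-simplex}
c(p)=c(a_0,\dots,a_n)\; n!\,dp_{a_1}\wedge\dots\wedge dp_{a_n}.
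\end{equation}

\begin{definition}
A smooth $\Gamma$-equivariant map $p\colon X\to K$ is \emph{adapted} to $\Gamma$ if,
for each $\xi\in\CC$, it is constant with value $\xi$ on some horoball centered at
$\xi$.
\end{definition}

For such a map, $c(p)$ descends to a compactly supported form on $M$.

\begin{prop}
\label{prop:integral}
\leavevmode
\begin{enumerate}
\item For any horoball system $(U_\xi)$ there is an adapted map $q$ such that, for
$\xi\in\Omega$, we have $q_\xi(x)=0$ unless $\xi\in\CC$ and $x\in U_\xi$.
\item For any adapted map $p$ and any cocycle $c$, we have
$\int_M c(p)=c([\Gamma])$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On the star of a cusp $\xi$ in $T$, the map $e$ has the form $t\xi+(1-t)y$, with
$y$ in the image of the link. Replace $t$ by $\chi(t)$, where
$\chi\colon[0,1]\to[0,1]$ is continuous, vanishes on $[0,1-2\varepsilon]$, and
equals $1$ on $[1-\varepsilon,1]$. The star is finite modulo the stabilizer
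$\Gamma_\xi$. So the set $\{t\ge1-\varepsilon\}$ contains a horoball, and
$\{1-2\varepsilon\le t<1\}$ lies in $U_\xi$ when $\varepsilon$ is small. Applying
Lemma~\ref{lem:smooth} to the modified map gives $q$.

(2) Choose a horoball system with $p=\xi$ on each $U_\xi$, and construct $q$ as
above. It sends every simplex $\sigma$ of $T$ into $e(\sigma)$. For an $n$-simplex,
the map $q\colon(\sigma,\partial\sigma)\to(e(\sigma),\partial e(\sigma))$ therefore
has degree one, and \eqref{eq:one-simplex} gives $\int_\sigma c(q)=c(e(\sigma))$.
Thus $\int_M c(q)=c([\Gamma])$.

The homotopy $P=(1-t)p+tq$ takes values in $K$, because $q_\xi(x)>0$ implies
$p(x)=\xi$. The form $c(P)$ descends to a closed form with compact support on
$M\times[0,1]$. By Stokes' theorem, $\int_M c(p)=\int_M c(q)$.
\end{proof}

\subsection{}
\label{sec:rho}

If $\theta$ is a bounded measurable $n$-form on $X$ that is invariant under
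$\Gamma$, its \emph{mean} is $\mu(\theta)=\vol(M)^{-1}\int_M\theta$. The mean is
unchanged if $\Gamma$ is replaced by a subgroup of finite index, or if $\theta$ and
$\Gamma$ are transported by an element of $G$. For a fixed cocycle $c$, put
\[
\rho(\Gamma)=\frac{c([\Gamma])}{\vol(\Gamma\bs X)} .
\]
Proposition~\ref{prop:integral} says that $\rho(\Gamma)=\mu(c(p))$ for every adapted
map $p$. Consequently $\rho$ is unchanged by passage to subgroups of finite index
and by conjugation in $G$.

\section{Buildings and $S$-arithmetic groups}
\label{sec:building}

From now on we fix a cocycle $c$ and an admissible group $\G\subset\GL_N$. We may
assume that $\G$ is connected, since this does not affect $\G(k)^+$. We also fix a
finite set $S$ of finite places of $k$, and write $\O_S$ for the ring of
$S$-integers.

\subsection{}
\label{sec:facts}

For $v\in S$, let $B_v$ be the Bruhat--Tits building of $\G$ over $k_v$. We use the
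following properties \cite[Sect.~2]{Tit}. The building is a contractible, locally
finite simplicial complex (a point if $\G$ is anisotropic over $k_v$). The group
$\G(k_v)$ acts on it with compact open stabilizers. The subgroup $G_v$ that
preserves the types of the vertices is open, has finite index, and is transitive on
chambers. Every bounded subgroup of $G_v$ fixes a point, and hence a vertex.

Put $B=\prod_{v\in S}B_v$. Its cells are products of simplices, to which we give
their standard Euclidean metrics, and the maximal cells are again called chambers.
The group $H=G\times\prod_{v\in S}G_v$ acts isometrically on $Y=X\times B$. Using the
diagonal embedding, let $Q=\G(k)\cap H$; it has finite index in $\G(k)$. Choose a
torsion-free subgroup $\Lambda$ of finite index in $\G(\O_S)\cap Q$, for instance a
suitable congruence subgroup. We need three standard facts.
\begin{enumerate}
\item[(A1)] \emph{$Q$ is dense in $H$.} Indeed, connected adjoint semisimple groups
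satisfy weak approximation: $\G(k)$ is dense in any finite product of groups
$\G(k_v)$ over distinct places \cite[Theorem~7.8]{PR}. The group $H$ is open in such
a product.
\item[(A2)] \emph{For $g\in Q$, the groups $g\Lambda g^{-1}$ and $\Lambda$ are
commensurable.} This holds because each contains the intersection of the other with a
subgroup of finite index in a sufficiently deep congruence subgroup of $\G(\O_S)$.
\item[(A3)] \emph{The stabilizer $\Lambda_\sigma$ of any cell $\sigma$ of $B$ is
commensurable with $\G(\O_k)$, and there are finitely many $\Lambda$-orbits of
cells.} The first assertion holds because stabilizers in $\prod_{v\in S}\G(k_v)$ are
compact and open. The second follows from the finiteness of
$\G(k)\bs\G(\mathbb A_f)/U$, where $\mathbb A_f$ denotes the finite adeles and $U$
is any compact open subgroup \cite[Theorem~5.1]{Bor}.
\end{enumerate}
By (A3) and admissibility, the groups $\Lambda_\sigma$ are torsion-free lattices in
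$G$, all with the same cusps, and $\Lambda\bs Y$ has finite volume.

\subsection{}

By a \emph{lattice $\Gamma\subset\Lambda$} we mean a subgroup of $\Lambda$ that is a
lattice in $G$. A \emph{$\Gamma$-section} is a map $s\colon X\to Y$ of the form
$s(x)=(x,f(x))$, where $f\colon X\to B$ is $\Gamma$-equivariant, has smooth
components $X\to B_v$, and sends some horoball at each cusp of $\Gamma$ to a vertex.

\begin{lemma}
\label{lem:section}
Every lattice $\Gamma\subset\Lambda$ has a $\Gamma$-section.
\end{lemma}

\begin{proof}
We construct each component $X\to B_v$ separately. By Bieberbach's theorem, the
stabilizer $\Gamma_\xi$ of a cusp has a subgroup of finite index generated by $n-1$
commuting unipotent elements. The powers $u^m=\sum_{i<N}\binom{m}{i}(u-1)^i$ of a
unipotent matrix are $v$-adically bounded. So $\Gamma_\xi$ is bounded in $G_v$, and
fixes a vertex of $B_v$. Map the horoballs of a horoball system equivariantly to
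such vertices. Since $\Gamma$ acts freely on $X$ and $B_v$ is contractible, this map
extends, cell by cell, to a continuous equivariant map on $X$. Now apply
Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{}

A \emph{form} on $Y$ is a family of smooth forms on the products $X\times\sigma$,
for $\sigma$ a cell of $B$, that is compatible with restriction to faces. For
$j\ge0$ let $\|\beta\|_j$ be the supremum of $|\nabla^j\beta|$ over all these
products. It is invariant under $H$.

Let $s$ be a $\Gamma$-section. The differential $ds_x$ is tangent to $X\times\sigma$,
where $\sigma$ is the smallest cell containing $f(x)$. So $s^*\beta$ is defined at
every point, and is a measurable form on $X$. As $df$ has compact support modulo
$\Gamma$, there is a constant $\kappa_s$ such that every $n$-form $\beta$ satisfies
\begin{equation}
\label{eq:bound}
|s^*\beta|\le \kappa_s\,\|\beta\|_0 .
\end{equation}

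\begin{definition}
An $n$-form $\beta$ on $Y$ \emph{represents} $c$ if it is closed, bounded and
$\Lambda$-invariant, and if
\begin{equation}
\label{eq:represent}
\mu(s^*\beta)=\rho(\Gamma)
\end{equation}
for every lattice $\Gamma\subset\Lambda$ and every $\Gamma$-section $s$.
\end{definition}

\begin{prop}
\label{prop:alpha}
The cocycle $c$ is represented by a form $\alpha$ with $\|\alpha\|_j<\infty$ for all
$j$.
\end{prop}

\begin{proof}
For each chamber $\sigma$ choose a horoball system for $\Lambda_\sigma$. We do this
$\Lambda$-equivariantly, by choosing on orbit representatives and translating. For a
vertex $w$ of $B$, let $U_{w,\xi}$ be the smallest of the horoballs at $\xi$ attached
to the finitely many chambers containing $w$. These form a horoball system for
$\Lambda_w$. Let $q^w\colon X\to K$ be the map adapted to $\Lambda_w$ that
Proposition~\ref{prop:integral}\,(1) provides for this system, again chosen
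equivariantly in $w$. Define
\[
p(x,b)=\sum_w t_w(b)\,q^w(x) \qquad (x\in X,\ b\in B),
\]
where, for $w=(w_v)$ and $b=(b_v)$, the weight $t_w(b)$ is the product of the
barycentric coordinates of the $b_v$ at the $w_v$. If $w$ and $w'$ lie in a common
chamber and $\xi\ne\xi'$, then $U_{w,\xi}$ and $U_{w',\xi'}$ are disjoint. So at most
one point of $\Omega$ occurs in $p(x,b)$. Thus $p$ is a $\Lambda$-equivariant map
$Y\to K$, smooth on each $X\times\sigma$, and $\alpha=c(p)$ is a closed
$\Lambda$-invariant form on $Y$.

For a cell $\sigma$ and a cusp $\xi$ of $\Lambda_\sigma$, we have $p=\xi$ on
$U\times\sigma$ for some horoball $U$ at $\xi$. Hence the restriction of $\alpha$ to
$X\times\sigma$ has compact support modulo $\Lambda_\sigma$. By (A3), each
$\|\alpha\|_j$ is finite.

Finally, let $s=(\mathrm{id},f)$ be a $\Gamma$-section and $\xi$ a cusp of $\Gamma$.
On some horoball at $\xi$, the map $f$ is equal to a vertex $w$. Then
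$\Gamma_\xi\subset\Lambda_w$, so $\xi$ is a cusp of $\Lambda_w$, and
$p\circ s=q^w=\xi$ on a smaller horoball. Therefore $p\circ s$ is adapted to
$\Gamma$. Since $s^*\alpha=c(p\circ s)$, Proposition~\ref{prop:integral}\,(2) gives
\eqref{eq:represent}.
\end{proof}

\section{Averaging}
\label{sec:average}

\subsection{}

Consider the bounded $n$-forms $\beta$ on $Y$ that are invariant under some subgroup
$\Lambda'$ of finite index in $\Lambda$. On this vector space the mean square
\[
E(\beta)=\frac{1}{\vol(\Lambda'\bs Y)}\int_{\Lambda'\bs Y}|\beta|^2
\]
does not depend on $\Lambda'$, and is a positive definite quadratic form. By (A2)
the group $Q$ acts on this space. It preserves $E$, because $g\in Q$ induces an
isometry from $g^{-1}\Lambda'g\bs Y$ to $\Lambda'\bs Y$.

\begin{lemma}
\label{lem:translate}
Let $\beta$ represent $c$, and let $g\in Q$. Then $\mu(s^*g^*\beta)=\rho(\Gamma)$ for
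every lattice $\Gamma\subset\Lambda$ and every $\Gamma$-section $s$. Here the mean
is taken with respect to a subgroup of finite index in $\Gamma$.
\end{lemma}

\begin{proof}
By (A2), the group $\Gamma'=g\Gamma g^{-1}\cap\Lambda$ has finite index in
$g\Gamma g^{-1}$. The map $s'=g\circ s\circ g^{-1}$ is a $\Gamma'$-section, and
$s^*g^*\beta=g^*(s')^*\beta$. By Section~\ref{sec:rho}, the mean of this form is
$\mu((s')^*\beta)=\rho(\Gamma')=\rho(\Gamma)$.
\end{proof}

\subsection{}

We come to the main step.

\begin{prop}
\label{prop:invariant}
The cocycle $c$ is represented by an $H$-invariant form.
\end{prop}

\begin{proof}
Take $\alpha$ from Proposition~\ref{prop:alpha}. Let $\A$ be the set of forms $\beta$
that represent $c$ and satisfy $\|\beta\|_j\le\|\alpha\|_j$ for all $j$. It contains
$\alpha$. Choose a sequence in $\A$ along which $E$ tends to its infimum on $\A$. By
the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges with
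all its derivatives, uniformly on the compact subsets of each $X\times\sigma$. The
limit $\beta$ is a closed $\Lambda$-invariant form satisfying the same bounds. The
quotients $\Gamma\bs X$ and $\Lambda\bs Y$ have finite volume. So, by
\eqref{eq:bound} and dominated convergence, both \eqref{eq:represent} and the value
of $E$ pass to the limit. Thus $\beta$ lies in $\A$ and minimizes $E$ there.

Let $g\in Q$. By (A2), $\Lambda g\Lambda$ is a finite disjoint union of cosets
$\Lambda g_1,\dots,\Lambda g_m$, with $g_1=g$. Put $g_0=1$ and
\[
\beta'=\frac1{m+1}\sum_{i=0}^m g_i^*\beta .
\]
This form is $\Lambda$-invariant, since right multiplication by $\Lambda$ permutes
the cosets. It is closed, it satisfies $\|\beta'\|_j\le\|\beta\|_j$, and it satisfies
\eqref{eq:represent} by Lemma~\ref{lem:translate}. Hence $\beta'\in\A$. On the other
hand $E(g_i^*\beta)=E(\beta)$ for all $i$, so that
\[
E(\beta')=E(\beta)-\frac1{m+1}\sum_{i=0}^m E(g_i^*\beta-\beta').
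\]
By minimality, all the $g_i^*\beta$ are equal to $\beta'$. Comparing $i=0$ and $i=1$
gives $g^*\beta=\beta$.

So $\beta$ is $Q$-invariant. For $h\in H$, the value of $h^*\beta$ at a given point
of $X\times\sigma$ depends continuously on $h$, because the pointwise stabilizer of
$\sigma$ is open. By (A1), $\beta$ is $H$-invariant.
\end{proof}

\section{Conclusion of the proof}
\label{sec:conclusion}

\subsection{}

It remains to integrate an invariant form.

\begin{prop}
\label{prop:proportional}
For every cocycle $c$, the ratio $\rho(\Gamma)=c([\Gamma])/\vol(\Gamma\bs X)$ is the
same for all torsion-free lattices $\Gamma\subset\G(k)^+$.
\end{prop}

\begin{proof}
Two such lattices are finitely generated, so both lie in $\G(\O_S)$ for some finite
set $S$. For this $S$, their intersections with $\Lambda$ have finite index in them.
By Section~\ref{sec:rho}, it suffices to show that $\rho$ is constant on the lattices
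$\Gamma\subset\Lambda$.

Let $\beta$ be given by Proposition~\ref{prop:invariant}, and fix a chamber $C$ of
$B$. The group $\SO(n)$ fixes no nonzero vector in $\bigwedge^j\R^n$ for $0<j<n$.
Hence the $G$-invariant forms on $X$ are spanned by $1$ and the volume form $\omega$.
On $X\times C$ we can therefore write $\beta=\lambda\,\omega+\eta$, where $\lambda$
is a function on $C$ and $\eta$ is an $n$-form on $C$. From $d\beta=0$ we get
$d\lambda=0$ and $d\eta=0$. Since $C$ is convex, $\lambda$ is a constant, and
$\eta=d\zeta$ for a smooth $(n-1)$-form $\zeta$ on $C$.

Let $\pi\colon B\to C$ be the type map, which in each factor is the simplicial map
sending a vertex to the vertex of the same type in the chosen chamber. It is
invariant under $\prod_v G_v$, and on each chamber it agrees with an element of this
group. The invariance of $\beta$ thus gives
\[
\beta=\lambda\,\omega+\pi^*d\zeta \quad\text{on all of } Y .
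\]

Now let $\Gamma\subset\Lambda$ be a lattice, and let $s=(\mathrm{id},f)$ be a
$\Gamma$-section (Lemma~\ref{lem:section}). Then
$s^*\beta=\lambda\,\omega+d\bigl((\pi\circ f)^*\zeta\bigr)$. The map $\pi\circ f$
descends to a smooth map $\Gamma\bs X\to C$ that is locally constant outside a
compact set. As $n-1>0$, the form $(\pi\circ f)^*\zeta$ has compact support on
$\Gamma\bs X$. By Stokes' theorem, $\rho(\Gamma)=\mu(s^*\beta)=\lambda$, and this
number does not depend on $\Gamma$.
\end{proof}

\subsection{}

The theorem now follows by linear algebra.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Section~\ref{sec:K} and Proposition~\ref{prop:proportional}, every linear map
$\varphi\colon H_n(G,\Omega)\otimes\Q\to\Q$ satisfies
\[
\varphi([\Gamma_1])=r\,\varphi([\Gamma_2]).
\]
By \eqref{eq:nonzero} we have $[\Gamma_2]\neq0$, so there is such a map with
$\varphi([\Gamma_2])=1$. Therefore $r=\varphi([\Gamma_1])$ is rational. The element
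$[\Gamma_1]-r\,[\Gamma_2]$ of $H_n(G,\Omega)\otimes\Q$ is then annihilated by every
$\varphi$, so it is zero.
\end{proof}

\end{document}
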